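\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ti}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\drr}{\,\frac{\mathrm{d}r}{r}}

\begin{document}

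\title[Uniqueness of two-bubble wave maps]{A short proof of the uniqueness of two-bubble wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jendrej and Lawrie proved that the $k$-equivariant wave maps equation from $\R^{1+2}$ to $\mathbb S^2$, with $k\ge4$, has exactly one pure two-bubble solution up to symmetries, and that this solution has one more derivative than the energy space provides. Their proof rests on a refined asymptotic expansion of one particular solution.

We give a short proof that needs no such expansion and works in the energy space. Its core is a Lipschitz estimate for the difference of two arbitrary two-bubbles. This estimate gives uniqueness at once, and it gives the regularity when a solution is compared with its own time translates and rescalings. The proof also covers $k=3$.
\end{abstract}

\maketitle

\section{Introduction}

We study wave maps from $\R^{1+2}$ to $\mathbb S^2$ that are $k$-equivariant. In polar coordinates $(r,\phi)$ such a map has the form $(\sin u\cos k\phi,\sin u\sin k\phi,\cos u)$, and the angle $u=u(t,r)$ solves
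\begin{equation}\label{eq:wm}
\p_t^2u-\Delta u+\frac{f(u)}{r^2}=0,\qquad \Delta:=\p_r^2+\frac1r\p_r,\qquad f(u):=\frac{k^2}{2}\sin 2u .
\end{equation}
Pairs are written in bold, as in $\bs u=(u,\p_tu)$. Up to a factor $2\pi$, the conserved energy is
\[
\E(\bs u):=\frac12\int_0^\infty\Big((\p_tu)^2+(\p_ru)^2+k^2\frac{\sin^2u}{r^2}\Big)r\ud r .
\]
For $\sigma>0$ let $v_\sigma(r):=v(r/\sigma)$ and $(v,\dot v)_\sigma:=(v_\sigma,\sigma^{-1}\dot v_\sigma)$. If $\bs u(t)$ is a solution, then $\bs u(t/\sigma)_\sigma$ is a solution with the same energy. The harmonic map $Q(r):=2\arctan r^k$ is a static solution, and $\bs Q:=(Q,0)$ has energy $2k$.

Let $\ang{\cdot\mid\cdot}$ and $\|\cdot\|$ denote the inner product and norm of $L^2:=L^2(r\ud r)$, and set $\LL_0:=-\Delta+k^2r^{-2}$ and $\La:=r\p_r$. The space $H$ is the completion of $C_c^\infty(0,\infty)$ for the norm $\|v\|_H^2:=\ang{\LL_0v\mid v}$. Topologically trivial data of finite energy form the space $\HH:=H\times L^2$. A pair $(v,\dot v)\in\HH$ belongs to $\HH^2$ if $\LL_0v\in L^2$ and $\dot v\in H$. It belongs to $\bs\La^{-1}\HH$ if $(\La v,(1+\La)\dot v)\in\HH$.

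\subsection{Threshold theorems and bubbling}
By a theorem of Struwe~\cite{Struwe}, a solution of \eqref{eq:wm} can blow up only by concentrating a harmonic map. Examples were built in~\cite{KST,RS,RR}. In the class $\HH$ the threshold for such behavior is $2\E(\bs Q)$: solutions of smaller energy scatter~\cite{CKLS}. At the threshold, Jendrej~\cite{J} constructed a solution that splits into two harmonic maps of opposite signs, and Jendrej and Lawrie~\cite{JL1} showed that this is the only way in which scattering can fail. Soliton resolution is now known at all energies~\cite{JL4}, and further solutions with two or more bubbles have been found in~\cite{JK,KP,HK}.

\subsection{Main result: uniqueness and regularity of the two-bubble}
A solution $\bs u:[T_0,\infty)\to\HH$ of energy $2\E(\bs Q)=4k$ is a \emph{two-bubble in forward time}, or simply a \emph{two-bubble}, if there are a sign $\iota$ and continuous functions $\la^0,\mu^0>0$ such that
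\begin{equation}\label{eq:2b}
\big\|\bs u(t)-\iota\big(\bs Q_{\la^0(t)}-\bs Q_{\mu^0(t)}\big)\big\|_{\HH}+\frac{\la^0(t)}{\mu^0(t)}\to0\quad\text{as }t\to\infty .
\end{equation}
Define
\[
\rho:=\Big(\frac{8k}{\pi}\sin\frac\pi k\Big)^{\frac12},\qquad q_k:=\Big(\frac{k-2}{2}\rho\Big)^{-\frac{2}{k-2}} .
\]

\begin{thm}[Uniqueness of two-bubbles]\label{t:main}
Let $k\ge3$. Equation \eqref{eq:wm} has a global solution $\bs u_c:\R\to\HH\cap\HH^2\cap\bs\La^{-1}\HH$ such that
\begin{equation}\label{eq:asym}
\big\|\bs u_c(t)-\big(\bs Q_{q_kt^{-2/(k-2)}}-\bs Q\big)\big\|_{\HH}\to0\quad\text{as }t\to\infty .
\end{equation}
Every two-bubble in forward time has the form $\pm\bs u_c\big((t-t_0)/\mu_0\big)_{\mu_0}$ for some $t_0\in\R$ and $\mu_0>0$.
\end{thm}

\begin{rem}
For $k\ge4$ this is the main theorem of Jendrej and Lawrie~\cite{JL3}, who also expected it to hold for $k=3$. Their proof modulates around the trajectory of one particular solution. It needs an expansion of that solution with three correction profiles, together with sharp bounds in $\HH^2$ and $\bs\La^{-1}\HH$, and these occupy the companion paper~\cite{JL2}. We use no result of~\cite{JL2} or~\cite{JL3}, and we do not recover the expansion.
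\end{rem}

\begin{rem}
Apart from the local Cauchy theory, the only result we quote is that threshold solutions are global (Theorem~\ref{t:JL} below, from~\cite{JL1}). As in~\cite{JL3}, it serves only to continue $\bs u_c$ to negative times. Theorems~\ref{t:main} and~\ref{t:JL} together classify the threshold solutions for $k\ge3$: each one either scatters in both time directions or equals $\bs u_c$ up to sign, scaling, time translation and time reversal.
\end{rem}

\subsection{An outline of the proof: comparing two arbitrary two-bubbles}
We write a two-bubble as $u=Q_\la-Q_\mu+g$, with no correction terms, and set $b:=(\la/\mu)^{k/2}$. There are three steps.
\begin{enumerate}
\item Conservation of energy and a virial inequality give $\la'\sim-\rho b$ and $\|\bs g\|_\HH\ll b$. In particular $\la/b\simeq t$.
\item The forcing term in the equation for $g$ has size $b^2$ and varies slowly. One integration by parts in time in the energy estimate then gives $\|\bs g\|_\HH\lesssim b^2$.
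\item We subtract the equations for two two-bubbles. The difference of the two potentials, multiplied by one of the remainders, appears as a source term, and the bound $b^2$ is exactly what is needed to control it. The energy estimate then bounds the difference of the remainders by the difference of the parameters, with a constant that is not small. In the other direction, conservation of energy is a first order equation for $\la$, and the difference of the remainders enters it with a small coefficient. The two bounds therefore close.
\end{enumerate}
The outcome is that a two-bubble is a Lipschitz function of the two numbers $\la(0)$ and $\lim_{t\to\infty}\mu(t)$. Both can be adjusted by symmetries, which gives uniqueness. Difference quotients along the symmetries give the regularity.

\begin{rem}[Relation to earlier work]
Step (1) follows the modulation analysis of~\cite{JL1}. The correction of the energy by a virial term is taken from~\cite{J} and goes back to Rapha\"el and Szeftel~\cite{RaSz}. Our virial term has no zeroth order part, so a plain logarithmic cut-off suffices and no localized coercivity estimate is needed. The existence argument is the compactness method of Merle~\cite{Merle} and Martel~\cite{Martel}, as used in~\cite{J}. Hwang and Kim~\cite{HK} also avoid correction profiles in their construction of bubble towers in $\HH^2$ for $k\ge3$, which relies on a Morawetz functional.

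The work closest in method is that of Jendrej, Kowalczyk and Lawrie~\cite{JKL} on kink-antikink pairs, and it is suggested in~\cite{JL3} that their method should extend to wave maps. We borrow from~\cite{JKL} the plan of first determining the dynamics of every solution, the use of the time derivative of the forcing in Step (2), and the comparison of remainders attached to different parameters. Our virial term is the analogue, in the variable $\log r$, of their localized momentum. Their proof solves a projected equation and a bifurcation equation by two fixed point arguments. We replace both by a direct comparison of two true solutions, using the equality of their energies, and we obtain the regularity from the same comparison.
\end{rem}

\section{Preliminaries}

From now on $k\ge3$. Constants depend only on $k$ unless we say otherwise. We often use the elementary bounds
\[
\|h\|_{L^\infty}+\|h/r\|+\|\p_rh\|\lesssim\|h\|_H,\qquad |\ang{F\mid h}|\lesssim\|rF\|\,\|h\|_H .
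\]

\subsection{The Cauchy theory}
For an interval $J$ let $\|h\|_{S(J)}:=\|r^{-2}h^3\|_{L^1(J;L^2)}^{1/3}$. This is a multiple of the norm of $h/r$ in $L^3_tL^6_x(J\times\R^4)$, and H\"older's inequality gives $\|r^{-2}h_1h_2h_3\|_{L^1(J;L^2)}\le\prod_i\|h_i\|_{S(J)}$. We recall the following facts from~\cite[Section 2.2]{JL1}. Finite energy solutions of the linear equation satisfy the Strichartz estimate~\cite{PST}
\begin{equation}\label{eq:str}
\|h\|_{S(J)}+\sup_J\|\bs h\|_\HH\lesssim\|\bs h(t_0)\|_\HH+\|\p_t^2h+\LL_0h\|_{L^1(J;L^2)},\qquad t_0\in J .
\end{equation}
A \emph{solution} of \eqref{eq:wm} is one that lies in $C(J;\HH)$ and has finite $S$ norm on compact subintervals. Data in $\HH$ determine a unique maximal solution. It conserves energy, and it extends past a finite time if its $S$ norm is finite up to that time.

Since $|f(u)-k^2u-f(v)+k^2v|\lesssim(u^2+v^2)|u-v|$, we can apply \eqref{eq:str} on finitely many subintervals of a compact interval $J$ to find that two solutions satisfy
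\begin{equation}\label{eq:flow}
\sup_J\|\bs u-\bs v\|_\HH\le C\big(\|u\|_{S(J)},\|v\|_{S(J)}\big)\,\|\bs u(t_0)-\bs v(t_0)\|_\HH,\qquad t_0\in J .
\end{equation}

\begin{thm}[{\cite[Theorem 1.6]{JL1}}]\label{t:JL}
Every solution in $\HH$ of energy $2\E(\bs Q)$ is defined for all $t\in\R$. It either scatters in both time directions, or scatters in one direction and is a two-bubble in the other.
\end{thm}

\subsection{Properties of the ansatz}
Let $p=(p_1,p_2)=(\la,\mu)$, $\nu:=\la/\mu\le\frac12$ and $b:=\nu^{k/2}$. Define
\begin{gather*}
\Phi:=Q_\la-Q_\mu,\qquad Z_j:=\p_{p_j}\Phi,\qquad Y_j:=\p_{p_j}^2\Phi,\qquad \Sigma:=\sin Q_\la+\sin Q_\mu,\\
V:=f'(\Phi),\qquad \LL:=-\Delta+r^{-2}V,\qquad \Psi:=-\Delta\Phi+r^{-2}f(\Phi).
\end{gather*}
Note that $\LL Z_j=\p_{p_j}\Psi$. We have $\La Q=k\sin Q=2kr^k/(1+r^{2k})$, and so
\[
\|Z_j\|^2=m:=\|\La Q\|^2=\frac{2\pi}{\sin(\pi/k)}=\frac{16k}{\rho^2},\qquad \ang{Z_j\mid Y_j}=0 .
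\]
The static equation for $Q$ and the addition formulas give
\[
\Psi=r^{-2}\big(f(\Phi)-f(Q_\la)+f(Q_\mu)\big)=2k^2r^{-2}\sin Q_\la\,\sin Q_\mu\,\sin\Phi .
\]
Since $\sin Q\le2\min(r^k,r^{-k})$, we have $\sin Q_\la\sin Q_\mu\le4b^2\min(1,(\mu/r)^{2k})$. Hence
\begin{equation}\label{eq:pt}
\begin{gathered}
|p_jZ_j|+|p_j\p_{p_j}V|\lesssim\sin Q_{p_j},\qquad |\sin\Phi|+|V-k^2|\lesssim\Sigma,\\
|\Psi|\lesssim b^2r^{-2}\Sigma,\qquad |\ang{Z_1\mid Z_2}|\lesssim\nu^{k-1}.
\end{gathered}
\end{equation}
These bounds remain true when derivatives $p_i\p_{p_i}$ are applied to the quantities being estimated, because $p_i\p_{p_i}Q_{p_i}=-k\sin Q_{p_i}$. By scaling, for $l\ge1$ and $a\in\{-1,0,1\}$,
\begin{equation}\label{eq:L2}
\|r^a\p_{p_j}^l\Phi\|\lesssim p_j^{a+1-l},\qquad \|Z_j\|_H\lesssim p_j^{-1},\qquad \|r^{-1}\Sigma\|+\la\|r^{-2}\Sigma\|\lesssim1 .
\end{equation}
The case $a=1$ uses $k\ge3$. Below, all bounds on functions of $p$ come from \eqref{eq:pt} and \eqref{eq:L2}.

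\begin{lem}[Interaction energy]\label{l:U}
The quantity $U(\nu):=4k-\E(\Phi,0)$ satisfies, as $\nu\to0$,
\[
U(\nu)=(8k+o(1))b^2,\qquad \nu U'(\nu)=-\la\ang{\Psi\mid Z_1}=(8k^2+o(1))b^2 .
\]
\end{lem}

\begin{proof}
By scaling, $U$ depends only on $\nu$, and $\nu U'=-\la\p_\la\E(\Phi,0)=-\la\ang{\Psi\mid Z_1}$. Rescale to $\la=1$. By dominated convergence,
\[
\nu^{1-k}U'(\nu)=2k^3\int_0^\infty\sin^2Q\,\frac{\sin Q(\nu r)}{\nu^k}\sin\Phi\drr\to4k^3\int_0^\infty r^k\sin^3Q\drr=8k^2 .
\]
The energies of the two bubbles decouple as $\nu\to0$, so $U(0+)=0$. Now integrate in $\nu$.
\end{proof}

The next lemma is standard, see~\cite[Lemma 5.4]{J}. We include a proof.

\begin{lem}[Coercivity]\label{l:coer}
There are $c,C>0$ such that, for all small $\nu$ and all $h\in H$,
\[
\ang{\LL h\mid h}\ge c\|h\|_H^2-C\sum_jp_j^{-2}\ang{Z_j\mid h}^2 .
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of pairs $(p,h)$ with $\|h\|_H=1$ along which $\nu\to0$, $p_j^{-1}\ang{Z_j\mid h}\to0$ and $\limsup\ang{\LL h\mid h}\le0$. Along a subsequence, $h(p_j\,\cdot)$ converges to some $\psi_j$ weakly in $H$ and locally uniformly. Then $\ang{\La Q\mid\psi_j}=0$, and $\|\psi_1\|_H^2+\|\psi_2\|_H^2\le1$ because the scales separate. Since $V=k^2-2k^2(\sin^2Q_\la+\sin^2Q_\mu)+O(b^2)$,
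\[
\ang{\LL h\mid h}\to1-2k^2\sum_j\int_0^\infty\psi_j^2\sin^2Q\drr
=\Big(1-\sum_j\|\psi_j\|_H^2\Big)+\sum_j\int_0^\infty(\La\psi_j-k\psi_j\cos Q)^2\drr .
\]
All the terms on the right are nonnegative, so they vanish. Thus $\psi_j$ is a multiple of $\La Q$, and hence zero. But then the first term equals $1$, a contradiction.
\end{proof}

\subsection{The truncated virial functional}\label{s:vir}
Given $\eps\in(0,1)$, choose $R=R(\eps)$ and a smooth function $\zeta$ with
\[
0\le\zeta\le1,\qquad \zeta=1\text{ on }(0,\eps^{-1}],\qquad \zeta=0\text{ on }[R,\infty),\qquad |\La\zeta|\le\eps .
\]
Let $p(t)$ be of class $C^1$. We say that $h$ is \emph{admissible} if $\bs h=(h,\p_th)$ is continuous in $\HH$ and $F_h:=\p_t^2h+\LL h$ lies in $L^1_{\mathrm{loc}}L^2$. For such $h$ set
\[
M(h):=\ang{\p_th\mid\zeta_\la\La h},\qquad B(h):=\frac12\int_0^\infty(\la\p_\la V)\,h^2\drr .
\]
Clearly $|M(h)|\le R\la\|\bs h\|_\HH^2$.

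\begin{lem}\label{l:vir}
If $\nu+|\la'|$ is small enough in terms of $\eps$, then $M(h)$ is absolutely continuous in time and
\[
M(h)'+B(h)\le C\eps\|\bs h\|_\HH^2+\|rF_h\|\,\|h\|_H ,
\]
with $C$ independent of $\eps$.
\end{lem}

\begin{proof}
With $\zeta$ and $\La\zeta$ evaluated at $r/\la$, integration by parts gives
\begin{align*}
M(h)'={}&-\int_0^\infty\Big(\zeta+\frac12\La\zeta\Big)(\p_th)^2\,r\ud r-\frac12\int_0^\infty\La\zeta\,\big((\La h)^2-Vh^2\big)\drr\\
&+\frac12\int_0^\infty\zeta(\La V)h^2\drr+\ang{F_h\mid\zeta\La h}-\frac{\la'}{\la}\ang{\p_th\mid(\La\zeta)\La h}.
\end{align*}
For admissible $h$, the time integral of this identity is justified by smoothing the data and the source in \eqref{eq:str}. The first line is at most $C\eps\|\bs h\|_\HH^2$. The last two terms are at most $\|rF_h\|\|h\|_H+R|\la'|\|\bs h\|_\HH^2$. Finally $\La V=-\la\p_\la V-\mu\p_\mu V$, so the third term equals
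\[
-B(h)+\frac12\int_0^\infty\big((1-\zeta)\la\p_\la V-\zeta\mu\p_\mu V\big)h^2\drr .
\]
By \eqref{eq:pt}, the coefficient of $h^2$ here is $O(\eps^k+(R\nu)^k)$.
\end{proof}

\section{Modulation analysis}

\subsection{Modulation around $\Phi$}

\begin{lem}[Modulation lemma]\label{l:mod}
Let $\bs u$ be a solution on $J$ and let $p^0=(\la^0,\mu^0)$ be continuous. Suppose that $\eta^0:=\la^0/\mu^0+\|u-\Phi(p^0)\|_H$ is small enough on $J$. Then there is $p\in C^2(J)$ such that $g:=u-\Phi(p)$ satisfies
\begin{equation}\label{eq:orth}
\ang{Z_1\mid g}=\ang{Z_2\mid g}=0
\end{equation}
and $|\log p-\log p^0|+\|g\|_H\lesssim\eta^0$ at each time. Moreover, $\log p(t)$ is the only solution of \eqref{eq:orth} in a ball of fixed radius around $\log p^0(t)$.
\end{lem}

\begin{proof}
Let $\Gamma_j(t,p):=p_j^{-1}\ang{Z_j\mid u(t)-\Phi(p)}$. Then $|\Gamma(t,p^0)|\lesssim\eta^0$. The Jacobian of $\Gamma$ with respect to $\log p$ is $-m\operatorname{Id}+O(\nu^{k-2}+\|u-\Phi(p)\|_H)$, which is close to $-m\operatorname{Id}$ on a small fixed ball around $\log p^0$. The contraction principle gives a unique zero in this ball, with the stated bound. Since $\p_tu\in C(J;L^2)$ and $\p_t^2u\in C(J;H^*)$, the map $\Gamma$ is $C^2$. So is $p$, by the implicit function theorem.
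\end{proof}

\begin{defn}
A solution of energy $4k$ is \emph{$\eta$-modulated} on $J$ if $u=\Phi(p)+g$, where $p\in C^2(J)$, \eqref{eq:orth} holds, and $\nu+\|g\|_H\le\eta$ on $J$.
\end{defn}

From now on $\eta$ is small, and $o(1)$ denotes a quantity bounded by a function of $\eta$ that tends to $0$ with $\eta$, \emph{uniformly over all $\eta$-modulated solutions}. Whenever $\eps$ appears, it is chosen first and $\eta$ is then taken small in terms of $\eps$. Implicit constants do not depend on $\eps$. We take $\iota=1$ in \eqref{eq:2b} and give each two-bubble the parameters from Lemma~\ref{l:mod}. Then $\nu+\|g\|_H\to0$, so for every $\eta$ the two-bubble is $\eta$-modulated at all large times.

For a modulated solution, $\bs g:=(g,\p_tg)$ satisfies
\begin{equation}\label{eq:g}
\p_t^2g+\LL g=F_g=-\sum_jp_j''Z_j-K-\NN,\qquad K:=\Psi+\sum_j(p_j')^2Y_j,
\end{equation}
where
\begin{equation}\label{eq:N}
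r^2\NN:=f(\Phi+g)-f(\Phi)-Vg=-k^2\sin2\Phi\,\sin^2g+\cos2\Phi\,\big(f(g)-k^2g\big).
\end{equation}
In particular $|\NN|\lesssim r^{-2}(\Sigma g^2+|g|^3)$, and $g$ is admissible.

\begin{lem}\label{l:basic}
An $\eta$-modulated solution satisfies, for some $c>0$,
\begin{gather}
\frac m2(\la')^2+c\big((\mu')^2+\|\bs g\|_\HH^2\big)\le\frac m2\big(\rho^2+o(1)\big)b^2,\label{eq:b1}\\
|p_jp_j''|+\|rF_g\|\lesssim b^2,\label{eq:b2}\\
m\la\la''=(8k^2+o(1))b^2+2\la\la'\ang{Y_1\mid\p_tg}-B(g).\label{eq:b3}
\end{gather}
If $I\subset J$ is a compact interval and $|I|\le\la(t)$ for some $t\in I$, then $\la$, $\mu$ and $b$ are comparable to constants on $I$, and
\begin{equation}\label{eq:b4}
\|g\|_{S(I)}\lesssim\sup_I\|\bs g\|_\HH+b^2\lesssim b .
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:orth} gives
\begin{equation}\label{eq:orth'}
\ang{Z_j\mid\p_tg}=-p_j'\ang{Y_j\mid g}.
\end{equation}
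Insert $\p_tu=\sum_jp_j'Z_j+\p_tg$ in the identity $\E(\bs u)=4k$ and apply Taylor's formula. The result is
\begin{equation}\label{eq:en}
\frac m2(\la')^2=U(\nu)-\TT,
\end{equation}
where
\begin{align*}
\TT:={}&\frac m2(\mu')^2+\frac12\|\p_tg\|^2+\frac12\|\p_rg\|^2+\int_0^1(1-s)\ang{r^{-2}f'(\Phi+sg)g\mid g}\ud s\\
&+\ang{\Psi\mid g}+\la'\mu'\ang{Z_1\mid Z_2}-\sum_j(p_j')^2\ang{Y_j\mid g}.
\end{align*}
The third and fourth terms add up to $\frac12\ang{\LL g\mid g}+O(\|g\|_H^3)$, and the second line is $o(1)(b^2+|p'|^2)$. Lemmas~\ref{l:U} and~\ref{l:coer} now give \eqref{eq:b1}, since $8k=\frac m2\rho^2$. It follows that
\begin{equation}\label{eq:K}
\|rK\|+\la\|K\|+\|r\NN\|\lesssim b^2 .
\end{equation}

Next pair \eqref{eq:g} with $p_jZ_j$, and compute $\ang{Z_j\mid\p_t^2g}$ by differentiating \eqref{eq:orth'}. This gives
\begin{equation}\label{eq:sys}
\begin{split}
\sum_i\frac{p_j}{p_i}\ang{Z_i\mid Z_j}\,p_ip_i''-\ang{Y_j\mid g}\,p_jp_j''
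={}&2p_jp_j'\ang{Y_j\mid\p_tg}-\ang{K+\NN\mid p_jZ_j}\\
&+p_j(p_j')^2\ang{\p_{p_j}Y_j\mid g}-\ang{p_j\p_{p_j}\Psi\mid g}.
\end{split}
\end{equation}
This is a linear system for the unknowns $p_ip_i''$, with matrix $m\operatorname{Id}+O(\nu^{k-2}+b)$. On the right, the first line is $O(b^2)$ and the second is $O(b^3)$. This proves \eqref{eq:b2}. For \eqref{eq:b3} take $j=1$. By Lemma~\ref{l:U} and $\ang{Y_1\mid Z_1}=0$, we have $-\ang{K\mid\la Z_1}=(8k^2+o(1))b^2$. Also $r^2\NN=\frac12f''(\Phi)g^2+O(|g|^3)$ and $\p_\la V=f''(\Phi)Z_1$, so $\ang{\NN\mid\la Z_1}=B(g)+O(b^3)$.

The comparability on $I$ follows from $|p'|\lesssim b\ll1$. By the bounds above,
\[
\|\p_t^2g+\LL_0g\|=\|F_g-r^{-2}(V-k^2)g\|\lesssim\la^{-1}\big(\|g\|_H+b^2\big)+\|r^{-2}g^3\| .
\]
So \eqref{eq:str} gives $\|g\|_{S(I')}\lesssim\sup_I\|\bs g\|_\HH+b^2+\|g\|_{S(I')}^3$ for all intervals $I'\subset I$. A continuity argument yields \eqref{eq:b4}.
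\end{proof}

\subsection{The dynamics of the scales}

\begin{prop}\label{p:mono}
Let $0<\alpha<\rho$ and let $\eta$ be small in terms of $\alpha$. For every $\eta$-modulated solution there is a function $\beta(t)$ such that $|\beta+\la'|\le C(\alpha)b^2$ and $\beta-\alpha b$ is decreasing.
\end{prop}

\begin{proof}
Take $\eps$ small in terms of $\alpha$ and define
\[
m\beta:=-m\la'+\la^{-1}M(g)+2\la'\ang{Y_1\mid g}.
\]
Then $|\beta+\la'|\lesssim Rb^2$. By Lemma~\ref{l:basic}, and then Lemma~\ref{l:vir},
\begin{align*}
m\la\beta'&=-m\la\la''+M(g)'+2\la\la'\ang{Y_1\mid\p_tg}+O(Rb^3)\\
&=-(8k^2+o(1))b^2+B(g)+M(g)'+O(Rb^3)\le-(8k^2-C\eps)b^2 .
\end{align*}
Here $8k^2=\frac k2m\rho^2$. On the other hand, \eqref{eq:b1} gives $\la b'=\frac k2b(\la'-\nu\mu')\ge-\frac k2(\rho+o(1))b^2$. Hence $\la(\beta-\alpha b)'\le-\big(\frac k2\rho(\rho-\alpha)-C\eps\big)b^2<0$.
\end{proof}

\begin{cor}\label{c:dyn}
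Let $\bs u$ be $\eta$-modulated on $J$. Assume either that $\bs u$ is a two-bubble and $J=[T,\infty)$, or that $J$ contains its right endpoint and $\bs g=0$, $\mu'=0$, $\la'<0$ there. Then, on $J$,
\begin{gather}
\theta:=-\la'/b=\rho+o(1),\qquad |\mu'|+\|\bs g\|_\HH=o(1)b,\label{eq:d1}\\
-\nu'\simeq b/\mu,\qquad -b'\simeq b^2/\la,\qquad |\log\mu(t)-\log\mu(s)|\lesssim|\nu(t)-\nu(s)|,\label{eq:d2}\\
(\la^{1-k/2})'=\tfrac{k-2}{2}\,\theta\,\mu^{-k/2}.\label{eq:d3}
\end{gather}
For a two-bubble, $\mu(t)$ has a limit $\mu_\infty\in(0,\infty)$. If $\mu_\infty=1$, then $\la(t)\sim q_kt^{-2/(k-2)}$ as $t\to\infty$.
\end{cor}

\begin{proof}
Fix $\alpha<\rho$. In the first case $\beta-\alpha b\to0$ as $t\to\infty$. In the second case $\TT=0$ at the endpoint, so $\theta=\rho+o(1)$ and $\beta-\alpha b>0$ there. In both cases Proposition~\ref{p:mono} gives $\beta\ge\alpha b$ on $J$, and so $\theta\ge\alpha-C(\alpha)b$. Since $\alpha$ is arbitrary, $\theta\ge\rho-o(1)$. Together with \eqref{eq:b1}, this proves \eqref{eq:d1}.

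Now \eqref{eq:d2} follows from $\mu\nu'=\la'-\nu\mu'$ and $|\mu'|/\mu\lesssim b/\mu\simeq-\nu'$, and \eqref{eq:d3} is the definition of $\theta$. For a two-bubble, $\log\mu$ converges by \eqref{eq:d2}. Also $\theta\to\rho$, because $\eta$ can be taken arbitrarily small at large times. Integrating \eqref{eq:d3} gives the last claim.
\end{proof}

\section{The proof of uniqueness}

In the next three subsections $\bs u$ is a two-bubble that is $\eta$-modulated on $[0,\infty)$. By \eqref{eq:d2},
\begin{equation}\label{eq:int}
\int_t^\infty b^a\,\frac b\la\ud s\lesssim_ab(t)^a\qquad\text{for every }a>0 .
\end{equation}
We say that a bound between nonnegative functions of time holds \emph{on average} if it holds after integration over each interval $I=[t,t+\la(t)]$. Such a bound may be multiplied by powers of $b$, which are comparable to constants on $I$. It may also be integrated over $[t,\infty)$, which is a union of consecutive intervals of this form.

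\subsection{The energy estimate}

\begin{lem}\label{l:energy}
Let $h$ be admissible on $[0,\infty)$. Assume that $\|\bs h(t)\|_\HH\to0$ as $t\to\infty$ and that $\ang{F_h\mid\p_th}$ is integrable. If $\eta$ is small in terms of $\eps$, then for all $t\ge0$,
\[
\|\bs h(t)\|_\HH^2\lesssim\sum_jp_j^{-2}\ang{Z_j\mid h}^2\Big|_t
+\int_t^\infty\Big(\eps\|\bs h\|_\HH^2+\|rF_h\|\,\|\bs h\|_\HH\Big)\frac b\la\ud s
+\Big|\int_t^\infty\ang{F_h\mid\p_th}\ud s\Big| .
\]
\end{lem}

\begin{proof}
Let $\II:=\frac12\|\p_th\|^2+\frac12\ang{\LL h\mid h}+\frac{\la'}{\la}M(h)$. Then
\[
\II'=\ang{F_h\mid\p_th}+\frac{\la'}{\la}\big(B(h)+M(h)'\big)+\frac{\mu'}{2}\int_0^\infty(\p_\mu V)h^2\drr+\Big(\frac{\la'}{\la}\Big)'M(h).
\]
By Lemma~\ref{l:basic}, the last two terms are $O\big((\nu+Rb)\frac b\la\|\bs h\|_\HH^2\big)$. Since $-\la'\simeq b$ is positive, Lemma~\ref{l:vir} gives
\[
\II'\ge\ang{F_h\mid\p_th}-C\Big(\eps\|\bs h\|_\HH^2+\|rF_h\|\,\|\bs h\|_\HH\Big)\frac b\la .
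\]
Integrate from $t$ to $\infty$, where $\II$ tends to $0$. Then bound $\II(t)$ from below by Lemma~\ref{l:coer}, noting that its last term is $O(Rb\|\bs h\|_\HH^2)$.
\end{proof}

\subsection{Improved decay of the remainder}

\begin{prop}\label{p:b2}
If $\eta$ is small enough, then $\|\bs g(t)\|_\HH\lesssim b(t)^2$ for all $t\ge0$.
\end{prop}

\begin{proof}
For $0<\kappa\le1$ let $\omega:=b^2+\kappa b$ and $n:=\sup_{t\ge0}\|\bs g\|_\HH/\omega$. This is finite by \eqref{eq:b1}. By \eqref{eq:int}, $\int_t^\infty\omega^2\frac b\la\ud s\lesssim\omega(t)^2$, uniformly in $\kappa$.

Apply Lemma~\ref{l:energy} to $g$. The first term vanishes. The second is $\lesssim(\eps n^2+n)\omega(t)^2$, because $\|rF_g\|\lesssim b^2\le\omega$. For the third, we treat the three parts of $F_g$ in \eqref{eq:g} separately.

By \eqref{eq:orth'} and \eqref{eq:b2}, $|p_j''\ang{Z_j\mid\p_tg}|\lesssim\frac{b^3}{\la}\|g\|_H\le n\omega^2\frac b\la$.

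The function $\ang{K\mid\p_tg}$ is $O(b^3/\la)$ by \eqref{eq:K}, so it is integrable. We integrate it by parts in time. Since
\[
\p_tK=\sum_j\big(p_j'\p_{p_j}\Psi+2p_j'p_j''Y_j+(p_j')^3\p_{p_j}Y_j\big),
\]
we have $\|r\p_tK\|\lesssim b^3/\la$. Therefore
\[
\Big|\int_t^\infty\ang{K\mid\p_tg}\ud s\Big|\le|\ang{K(t)\mid g(t)}|+\int_t^\infty|\ang{\p_tK\mid g}|\ud s\lesssim n\omega(t)^2 .
\]

Finally, $\|r^{-2}\Sigma g^2\|\lesssim\la^{-1}\|g\|_H^2=o(1)n\omega\frac b\la$ by \eqref{eq:d1}. By \eqref{eq:b4}, $\|g\|_{S(I)}^3\lesssim b^2(n+1)\omega$, that is, $\|r^{-2}g^3\|\lesssim b(n+1)\omega\frac b\la$ on average. Hence $|\ang{\NN\mid\p_tg}|\lesssim(o(1)n^2+n)\omega^2\frac b\la$ on average.

Altogether $n^2\lesssim(\eps+o(1))n^2+n$. For small $\eps$ and $\eta$ this gives $n\lesssim1$, uniformly in $\kappa$. Let $\kappa\to0$.
\end{proof}

\subsection{The difference of two two-bubbles}

\begin{prop}[Lipschitz estimate]\label{p:lip}
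Let $\eta$ be small enough, and let $\bs u$ and $\ti{\bs u}$ be two-bubbles that are $\eta$-modulated on $[0,\infty)$. Assume that $\mu_\infty$, $\ti\mu_\infty$ and $\la(0)/\ti\la(0)$ lie in $[\frac12,2]$. Then
\[
\sup_{t\ge0}\|\bs u(t)-\ti{\bs u}(t)\|_\HH\lesssim D:=|\log\la(0)-\log\ti\la(0)|+|\mu_\infty-\ti\mu_\infty| .
\]
\end{prop}

\begin{proof}
By Corollary~\ref{c:dyn},
\begin{equation}\label{eq:comp}
\mu\simeq\ti\mu\simeq1,\qquad \la^{1-k/2}\simeq\la(0)^{1-k/2}+t\simeq\ti\la^{1-k/2},\qquad b\simeq\ti b .
\end{equation}
For any quantity $X$ attached to $\bs u$, write $\de X:=X-\ti X$. Let $h:=\de g$ and
\[
d:=\sup_{t\ge0}\Big(|\de\log p|+\frac{|\de p'|}{b}\Big),\qquad n:=d+\sup_{t\ge0}\frac{\|\bs h\|_\HH}{b}.
\]
Both numbers are finite, by \eqref{eq:b1} and \eqref{eq:comp}. Since $\|\de\bs u\|_\HH\lesssim n$, it suffices to prove that $n\lesssim D$.

\smallskip
\noindent\textbf{Step 1: differences of the coefficients.}
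Along the segment from $\log p$ to $\log\ti p$, the right sides of \eqref{eq:pt} and \eqref{eq:L2} change only by bounded factors. By the mean value theorem, applying $\de$ to a function of $p$ estimated there gains a factor $d$. Also $|p'|\lesssim b$ and $|\de p'|\le db$. It follows that
\begin{equation}\label{eq:dK}
\|r\de K\|+\la\|\de K\|\lesssim db^2 .
\end{equation}
Let $G:=|g|+|\ti g|$. By Proposition~\ref{p:b2}, $\|G\|_{L^\infty}\lesssim b^2$. So \eqref{eq:N} gives
\begin{equation}\label{eq:dN}
r^2|\de\NN|\lesssim d\Sigma G^2+\Sigma G|h|+G^2|h|\lesssim nb^3\Sigma+G^2|h|,\qquad \|r\de\NN\|\lesssim nb^3 .
\end{equation}
Now subtract the two copies of \eqref{eq:sys}. The matrices have bounded inverses and differ by $O(n)$. The unknowns are $O(b^2)$, and the right sides differ by $O(nb^2)$. Hence
\begin{equation}\label{eq:dp}
|\de p_j''|\lesssim nb^2/p_j .
\end{equation}
By \eqref{eq:orth} and \eqref{eq:orth'},
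\[
\ang{Z_j\mid h}=-\ang{\de Z_j\mid\ti g},\qquad \ang{Z_j\mid\p_th}=-\de\big(p_j'\ang{Y_j\mid g}\big)-\ang{\de Z_j\mid\p_t\ti g}.
\]
Using Proposition~\ref{p:b2} again, we obtain
\begin{equation}\label{eq:dorth}
p_j^{-1}|\ang{Z_j\mid h}|+|\ang{Z_j\mid\p_th}|\lesssim nb^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the parameters.} We claim that
\begin{equation}\label{eq:d}
d\lesssim D+o(1)n .
\end{equation}
Recall that $\mu',\ti\mu'\to0$ and $\la\simeq b^{2/k}$. Integrate \eqref{eq:dp} for $j=2$ twice from infinity, using \eqref{eq:int}. This gives
\[
|\de\mu'|\lesssim nb\la,\qquad |\de\mu|\lesssim D+n\la^2,
\]
and $\la=o(1)$. For the inner bubble we use the energy identity \eqref{eq:en}, in the form
\[
\frac m2\theta^2=\nu^{-k}U(\nu)-b^{-2}\TT .
\]
By Lemma~\ref{l:U}, $\nu\p_\nu(\nu^{-k}U)=o(1)$. By \eqref{eq:d1}, $\TT=o(1)b^2$. Moreover $\de\TT=o(1)nb^2$: the two terms of $\TT$ that contain $\mu'$ contribute $o(1)nb^2$, and each of the others contributes $O(nb^3)$. Since $\theta\simeq\ti\theta\simeq1$, we conclude that $\de\theta=o(1)n$. Then \eqref{eq:d3} gives
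\[
|\de(\la^{1-k/2})|\lesssim D\la(0)^{1-k/2}+(D+o(1)n)\,t .
\]
By \eqref{eq:comp}, this means that $|\de\log\la|\lesssim D+o(1)n$. Finally $|\de\la'|=|\de(\theta b)|\lesssim(D+o(1)n)b$, and \eqref{eq:d} follows.

\smallskip
\noindent\textbf{Step 3: the remainder.}
Subtracting the two copies of \eqref{eq:g}, we get
\[
F_h=\p_t^2h+\LL h=-\sum_j(\de p_j'')Z_j-\de\NN-W,\qquad W:=\sum_j\ti p_j''\,\de Z_j+\de K+r^{-2}(\de V)\ti g .
\]
Proposition~\ref{p:b2} gives $|(\de V)\ti g|\lesssim db^2\Sigma$. Together with \eqref{eq:b2} and \eqref{eq:dK}--\eqref{eq:dp}, this shows that
\[
\|rW\|+\la\|W\|\lesssim db^2,\qquad \|rF_h\|\lesssim nb^2,\qquad \|\p_t^2h+\LL_0h\|\lesssim\frac{nb}{\la}+\|r^{-2}G^2h\| .
\]
Let $I=[t,t+\la(t)]$. By \eqref{eq:b4} and \eqref{eq:comp}, $\|G\|_{S(I)}\lesssim b$. So \eqref{eq:str} gives $\|h\|_{S(I)}\lesssim nb+b^2\|h\|_{S(I)}$, and hence $\|h\|_{S(I)}\lesssim nb$. By \eqref{eq:dN} and H\"older's inequality, $\|\de\NN\|\lesssim nb^3/\la$ on average. Using \eqref{eq:dp} and \eqref{eq:dorth} for the terms $(\de p_j'')Z_j$, we arrive at
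\[
|\ang{F_h\mid\p_th}|\lesssim(dn+n^2b)\,b^2\,\frac b\la\qquad\text{on average.}
\]
Lemma~\ref{l:energy}, with \eqref{eq:dorth} and \eqref{eq:int}, now yields
\[
\|\bs h(t)\|_\HH^2\lesssim\big((\eps+o(1))n^2+dn\big)b(t)^2 .
\]

Since $d\le n$, this bound and \eqref{eq:d} imply
\[
n^2\lesssim(\eps+o(1))n^2+dn\lesssim(\eps+o(1))n^2+Dn .
\]
Taking $\eps$ small, and then $\eta$ small, we obtain $n\lesssim D$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:main}}

\begin{proof}
Fix $\eta$ so small that all the results above apply.

\smallskip
\noindent\textbf{Existence.}
By \eqref{eq:b1}, there is $\nu_0>0$ such that an $\eta$-modulated solution satisfies $\nu+\|g\|_H\le\eta/2$ whenever $\nu\le\nu_0$. For $0<\sigma<\nu_0$, consider the solution with data
\[
\big(\Phi,\,-\sqrt{2U(\sigma)/m}\;Z_1\big)\qquad\text{at }p=(\sigma,1).
\]
Its energy is $4k$. At the initial time $g=0$, so \eqref{eq:orth'} gives $\p_tg=0$, $\mu'=0$ and $\la'<0$.

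Follow this solution backward in time for as long as it exists, is $\eta$-modulated and satisfies $\nu\le\nu_0$. By Corollary~\ref{c:dyn}, $\mu\simeq1$ and $-\nu'\simeq\nu^{k/2}$ on this interval, so the interval is bounded and $\la\gtrsim\sigma$ on it. The solution cannot blow up, by \eqref{eq:b4} and the bound $\|r^{-2}\Phi^3\|\lesssim1/\la$. The decomposition can be continued, by Lemma~\ref{l:mod} and the choice of $\nu_0$. Hence $\nu$ reaches $\nu_0$, and we translate time so that this happens at $t=0$.

We obtain solutions $\bs u^\sigma$ on intervals $[0,T_\sigma]$, with $T_\sigma\to\infty$ as $\sigma\to0$. Uniformly in $\sigma$, they satisfy
\begin{equation}\label{eq:unif}
\mu\simeq1,\qquad \nu^{1-k/2}\simeq\nu_0^{1-k/2}+t,\qquad \|\bs u-(\Phi(p),0)\|_\HH\lesssim b .
\end{equation}
On each interval $[0,T]$, the parameters $p^\sigma$ are uniformly Lipschitz, $\bs u^\sigma$ is bounded in $L^\infty_t\HH$, and $u^\sigma$ is bounded in $S$ by \eqref{eq:b4}. By the Arzel\`a--Ascoli theorem, along a sequence $\sigma\to0$ we have $p^\sigma\to p^0$ locally uniformly in $t$, and $u^\sigma\to u$ locally uniformly in $t\ge0$, $r>0$.

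The limit solves \eqref{eq:wm} in the sense of distributions. It inherits the bounds in $L^\infty_t\HH$ and $S$, so $\p_t^2u+\LL_0u\in L^1_{\mathrm{loc}}L^2$. By the linear theory, $\bs u$ is continuous in $\HH$ and is thus a solution. By weak lower semicontinuity, \eqref{eq:unif} holds for $\bs u$ and $p^0$. Letting $t\to\infty$, we see that $\bs u$ has energy $4k$ and is a two-bubble.

Rescale $\bs u$ so that $\mu_\infty=1$ and call the result $\bs u_c$. Then \eqref{eq:asym} follows from Corollary~\ref{c:dyn} and the bound $\|Q_\la-Q_{\la_*}\|_H\lesssim|\log(\la/\la_*)|$. By Theorem~\ref{t:JL}, $\bs u_c$ extends to all $t\in\R$.

\smallskip
\noindent\textbf{Uniqueness.}
Let $\ti{\bs u}$ be any two-bubble. After a change of sign and a rescaling, we may assume that $\iota=1$ and $\ti\mu_\infty=1$. The inner scales of $\bs u_c$ and $\ti{\bs u}$ are continuous and tend to $0$. We can therefore translate each solution in time so that both are $\eta$-modulated on $[0,\infty)$ and their inner scales agree at $t=0$. Then $D=0$, and the two translates coincide for $t\ge0$ by Proposition~\ref{p:lip}. By local uniqueness they coincide wherever both are defined.

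\smallskip
\noindent\textbf{Regularity.}
Let $\bs u$ be a time translate of $\bs u_c$ that is $\eta$-modulated on $[0,\infty)$. For small $\tau\ge0$ and $\sigma$ close to $1$, the two-bubble $\ti{\bs u}(t):=\bs u(\tau+t/\sigma)_\sigma$ is also $\eta$-modulated on $[0,\infty)$. Its parameters are $\sigma p(\tau+t/\sigma)$, so $D\le C(\tau+|\sigma-1|)$. By Proposition~\ref{p:lip} at $t=0$ and by \eqref{eq:flow}, for every compact interval $J\subset\R$,
\[
\sup_{t\in J}\|\bs u(\tau+t/\sigma)_\sigma-\bs u(t)\|_\HH\le C_J\big(\tau+|\sigma-1|\big).
\]
Taking $\sigma=1$ shows that $\bs u:\R\to\HH$ is locally Lipschitz. Taking $\tau=0$, and using that scaling is an isometry of $\HH$, we then get $\|\bs u(t)_\sigma-\bs u(t)\|_\HH\le C_J|\sigma-1|$.

Fix $t\in\R$. The difference quotients in $\tau$ and in $\sigma$ are bounded in $\HH$, so their distributional limits lie in $\HH$. This means that
\[
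\bs u(t)\in\bs\La^{-1}\HH,\qquad \p_tu(t)\in H,\qquad F:=-\Delta u(t)+r^{-2}f(u(t))\in L^2 .
\]
It remains to show that $r^{-2}u\in L^2$, since this gives $\LL_0u=F+r^{-2}(k^2u-f(u))\in L^2$. For $\kappa>0$ let $w:=(r+\kappa)^{-1}$, so that $|\La w|\le w\le1/r$. Pairing $F$ with $w^2u$, we find
\[
\int_0^\infty\Big((\La(wu))^2+w^2uf(u)-(\La w)^2u^2\Big)\drr=\ang{F\mid w^2u}\le\|F\|\,\|wu/r\| .
\]
Since $u\to0$ as $r\to0$, there is $r_0>0$ such that $uf(u)\ge2u^2$ for $r\le r_0$. Therefore
\[
\|wu/r\|^2\le\|F\|\,\|wu/r\|+Cr_0^{-2}\|u\|_H^2 .
\]
So $\|wu/r\|$ is bounded independently of $\kappa$, and letting $\kappa\to0$ gives $r^{-2}u\in L^2$. Thus $\bs u(t)\in\HH^2$ for every $t\in\R$.
\end{proof}

\end{document}
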